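\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}

\title[Codimension and self-intersection]{Codimension and self-intersection in the Noether-Lefschetz locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a line bundle on a smooth complex surface in projective three space and let $\lambda$ be the primitive part of its first Chern class. We prove that the locus of surfaces on which $\lambda$ remains a Hodge class has codimension at most $-2\lambda^2$. The bound holds in every degree, and the constant $2$ is optimal. This is the linear inequality predicted by the tadpole conjecture, in the case of surfaces in $\PP^3$. It follows that the smallest value of $-\lambda^2$ on a general component of the Noether-Lefschetz locus in degree $d$ is asymptotic to $d^3/12$.
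\end{abstract}

\maketitle

Two numbers are attached to a primitive Hodge class in the middle cohomology of a smooth projective variety. One is its self-intersection, which is a topological invariant. The other is the number of conditions which a deformation of the variety must satisfy for the class to remain of Hodge type. The only obvious upper bound for the second number is a Hodge number of the variety, and this takes no account of the class.

The tadpole conjecture of Bena, Bl{\aa}b\"ack, Gra\~na and L\"ust \cite{BBGL} predicts that a class which fixes many moduli has large self-intersection, and that the growth is at least linear. It was formulated for fluxes on Calabi-Yau fourfolds. Its counterpart in weight two concerns line bundles on a surface which moves in a threefold (\cite{BBG}). The basic case is that of smooth surfaces in $\PP^3$, where the question reads: is the codimension of a component of the Noether-Lefschetz locus bounded by a universal multiple of the self-intersection of the class which defines it?

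In this paper we show that it is, and we find the best multiple. For a line bundle $L$ on a smooth surface $S\subset\PP^3$ of degree $d\geq4$, with hyperplane class $h$, put
$$
q(L)\,:=\,\frac{(L\cdot h)^2}{d}\,-\,L^2 .
$$
Let $NL(L)$ be the germ of the locus of surfaces to which $L$ deforms. Theorem \ref{main} states that each branch of $NL(L)$ satisfies
$$
\codim NL(L)\;\leq\;2\,q(L).
$$
There is no hypothesis on $S$ besides smoothness, and none on $L$. Determinantal surfaces show that $2$ cannot be replaced by a smaller constant, see section \ref{det}. In the normalization of \cite{BBGL} the charge is $q/2$, so the charge needed for each modulus is at least $1/4$, and this value is approached. The value $1/3$ which is proposed in \cite{BBGL} for fourfolds is thus not a lower bound in weight two. We prove nothing about fourfolds, nor about the singular surfaces which occur in \cite{BBG}.

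The codimension of a component of the Noether-Lefschetz locus lies between $d-3$ and the geometric genus $p_g$. The components of codimension $d-3$ were determined by Green and by Voisin (\cite{Gr}, \cite{Vo}). Those of codimension $p_g$ are called general, and their union is dense (\cite{CHM}). In Corollary \ref{gen} we find, up to a term of order $d^2$, the smallest self-intersection for which a general component exists. Earlier work on the relation between the two numbers treats special classes or special regions in moduli: classes of certain curves in \cite{BBG}, classes on the Fermat sextic fourfold in \cite{BV} and \cite{BFLV}, and asymptotic regions in \cite{GGHHP}. Conjectures for general variations of Hodge structure are discussed in \cite{GM}.

We view $L$ as a torsion sheaf on $\PP^3$ and we use Macr\`{\i}'s inequality \cite{Ma} to show that this sheaf is destabilized along a wall for tilt stability. This way of studying Noether-Lefschetz loci is due to Feyzbakhsh and Thomas \cite{FT}, who obtained from it lower bounds for $-L^2$ which are linear in $d$. The description of a wall of rank one by a pair of curves goes back to Denef and Moore \cite{DM}, and it was developed by Toda \cite{To} and Feyzbakhsh \cite{Fe}. Theorem \ref{curves} is a version of it. What we add is that the first wall, whatever its rank, produces enough deformations of the pair $(S,L)$ to bound the codimension.

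The results are stated in the first section, and the second one recalls tilt stability. The wall is found in section \ref{wall}. Walls of rank one and of higher rank are treated in sections \ref{one} and \ref{high}. The latter depends on a computation of Ext groups, which is given in section \ref{ext}.

\section{Noether-Lefschetz loci}\label{nl}

\subsection{}
Throughout, $S\subset\PP^3$ is a smooth complex surface of degree $d\geq 4$. Its canonical class is $K_S=(d-4)h$, one has $H^1(S,\cO_S)=0$, and
$$
p_g\,=\,\binom{d-1}{3},\qquad \dim|\cO_{\PP^3}(d)|\,=\,\binom{d+3}{3}-1 .
$$

\subsection{The locus $NL(L)$}\label{defnl}
The class of a line bundle $L$ on $S$ can be written as
$$
c_1(L)\,=\,\lambda+th,\qquad t:=\frac{L\cdot h}{d},\qquad \lambda\cdot h=0 .
$$
Then $q(L)=-\lambda^2$, which is non-negative by the Hodge index theorem.

Over a small ball around $[S]$ in $|\cO_{\PP^3}(d)|$, the class $c_1(L)$ extends to a flat section of the local system of second cohomology groups. We denote by $NL(L)$ the germ at $[S]$ of the analytic set where this section has type $(1,1)$. It is defined by $p_g$ holomorphic equations, so its codimension is at most $p_g$. As usual, the dimension of a germ is the largest dimension of one of its branches.

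\subsection{Rigid curves}\label{rigid}
An effective divisor $C$ on $S$, possibly zero or non-reduced, will be called rigid if $h^0(\cO_S(C))=1$. For such a divisor
\begin{equation}\label{eqrigid}
\codim NL(\cO_S(C))\;\leq\;\tfrac12\,(K_S\cdot C-C^2).
\end{equation}
In fact, since $H^1(\cO_S)=0$, rigidity gives $h^0(\cO_C(C))=0$. By Riemann-Roch, the right hand side of (\ref{eqrigid}) is then $h^1(\cO_C(C))$. The relative Hilbert scheme of the universal surface has dimension at least $\dim|\cO_{\PP^3}(d)|-h^1(\cO_C(C))$ at the point $[C]$ (\cite{Ko}, Theorem I.2.15). This point is isolated in the fiber over $[S]$. Hence the germ of the Hilbert scheme maps finitely to $|\cO_{\PP^3}(d)|$, and its image lies in $NL(\cO_S(C))$.

\subsection{Theorem}\label{main}
Let $L$ be a line bundle on a smooth surface of degree $d\geq4$ in $\PP^3$. Then every branch of $NL(L)$ has codimension at most $2q(L)$.

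\subsection{Theorem}\label{curves}
Assume moreover that $q(L)<d^3/16$. Then there are an integer $k$ and rigid divisors $C_1,C_2$ on $S$, without common components, such that
$$
L\,\cong\,\cO_S(kh+C_2-C_1),\qquad \deg C_1+\deg C_2\;\leq\;\frac{4\,q(L)}{d}.
$$

\subsection{Remark}\label{red}
To prove Theorem \ref{main} it suffices to show that $\codim NL(L)\leq 2q(L)$ for all pairs $(S,L)$. Indeed, a general point $[S']$ of a branch lies on no other branch. By the Lefschetz theorem on $(1,1)$-classes, the flat section is the class of a line bundle $L'$ on $S'$, and $q(L')=q(L)$. So the inequality for $(S',L')$ is the one for that branch.

\section{Tilt stability on $\PP^3$}\label{tilt}

\subsection{The category $\Coh^\beta$}
The references for this section are \cite{BMT} and \cite{BMS}. We identify each group $H^{2j}(\PP^3,\QQ)$ with $\QQ$. For $\beta\in\QQ$ we write $\ch^\beta:=e^{-\beta h}\ch$.

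The category $\Coh^\beta$ consists of the complexes $A\in D^b(\PP^3)$ with cohomology in degrees $-1$ and $0$ only, which satisfy the following two conditions. The sheaf $\cH^{-1}(A)$ is torsion free and its non-zero subsheaves have slope at most $\beta$. The non-zero torsion free quotients of $\cH^0(A)$ have slope greater than $\beta$.

This category is the heart of a bounded t-structure, and it is noetherian. For a real number $\alpha>0$ we define two additive functions on it:
$$
c(A)\,:=\,\ch_1^\beta(A),\qquad N_\alpha(A)\,:=\,\ch_2^\beta(A)-\tfrac12\alpha^2\ch_0(A).
$$
One has $c(A)\geq0$. If $c(A)=0$, then $N_\alpha(A)\geq0$, with equality exactly when $A$ is a sheaf of finite length.

The tilt slope of $A$ is $\nu(A):=N_\alpha(A)/c(A)$, and it is $+\infty$ if $c(A)=0$. A non-zero object $A$ is stable (semistable) at $(\alpha,\beta)$ if $\nu(K)<\nu(A/K)$ (respectively, $\nu(K)\leq\nu(A/K)$) for all subobjects $0\neq K\neq A$.

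\subsection{Four known results}\label{known}
We will use the following facts.
\begin{enumerate}
\item[(a)] A semistable object satisfies $(\ch_1^\beta)^2\geq 2\ch_0\ch_2^\beta$ (\cite{BMT}, \S7.3, \cite{BMS}, \S3).
\item[(b)] For given $A$ and $\beta$, the set of those $\alpha$ for which $A$ is stable at $(\alpha,\beta)$ is open (\cite{BMS}, Appendix B).
\item[(c)] Let $A$ be stable at $(\rho,\beta)$, of tilt slope zero. Let $\alpha'>0$ and $\beta'\in\QQ$ satisfy $\alpha'^2+(\beta'-\beta)^2=\rho^2$. Then $A$ lies in $\Coh^{\beta'}$ and it is stable at $(\alpha',\beta')$ (\cite{BMS}, \S4). Its tilt slope there is $\beta-\beta'$, as a substitution shows.
\item[(d)] (Macr\`{\i}'s inequality \cite{Ma}) If $A$ is stable at $(\alpha,\beta)$, of tilt slope zero, then $\ch_3^\beta(A)\leq\alpha^2c(A)/6$.
\end{enumerate}

\subsection{Objects of slope zero}\label{zero}
Fix $(\rho,\beta)$ and write $N=N_\rho$. Let $A$ be an object with $c(A)>0$ and $N(A)=0$. It is semistable if and only if each non-zero subobject $K$ has $c(K)>0$ and $N(K)\leq0$. It is stable if and only if, in addition, $N(K)<0$ whenever $0<c(K)<c(A)$. For a semistable $A$ of rank $r$ we have $\ch_2^\beta(A)=r\rho^2/2$, so \ref{known}(a) reads
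\begin{equation}\label{bog}
c(A)\;\geq\;|r|\,\rho .
\end{equation}

Let $A$ be semistable, and let $K\subset A$ satisfy $N(K)=0$ and $0<c(K)<c(A)$. The saturation $\widetilde K$ of $K$ is the preimage in $A$ of the largest subobject of $A/K$ which is a sheaf of finite length. It has the same $\ch_0,\ch_1,\ch_2$ as $K$. By the criterion above, $\widetilde K$ and $A/\widetilde K$ are semistable of slope zero. If $K$ is stable, then so is $\widetilde K$, as one sees by intersecting its subobjects with $K$.

The values of $c$ form a discrete set. Hence, by repeated saturation, $A$ has a finite filtration whose factors are stable of slope zero. We call it a Jordan-H\"older filtration.

\section{The first wall of a line bundle}\label{wall}

\subsection{The Chern character}\label{chern}
Let $\cL$ be the push forward of $L$ to $\PP^3$ and put $q:=q(L)$. With $t$ as in section \ref{defnl}, we fix from now on
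$$
\beta\,:=\,t-\frac d2 .
$$
By Grothendieck-Riemann-Roch, $\ch^\beta(\cL)$ is the push forward of the class
$$
e^{\lambda}\,\frac{e^{dh/2}-e^{-dh/2}}{dh}\;=\;\Bigl(1+\lambda+\frac{\lambda^2}{2}\Bigr)\Bigl(1+\frac{d^2h^2}{24}\Bigr)
$$
on $S$. Therefore
$$
\ch^\beta(\cL)\,=\,(0,\,d,\,0,\,z),\qquad z\,:=\,\frac{d^3}{24}-\frac q2 .
$$
In particular, $\cL\in\Coh^\beta$ has tilt slope zero for every $\alpha$.

\subsection{Subobjects of $\cL$}\label{sub}
Let $0\to E\to\cL\to F\to0$ be exact in $\Coh^\beta$, with $E\neq0$. The cohomology sequence shows that $E$ is a sheaf, and it gives an exact sequence of sheaves
\begin{equation}\label{four}
0\,\longrightarrow\,\cH^{-1}(F)\,\longrightarrow\,E\,\longrightarrow\,\cL\,\longrightarrow\,\cH^0(F)\,\longrightarrow\,0 .
\end{equation}
As $\cH^{-1}(F)$ is torsion free, the torsion subsheaf $T$ of $E$ injects into $\cL$. If $T\neq0$, then $c(T)=d$ and so $c(E)=d$. Thus, if $c(E)<d$, then $E$ is a non-zero torsion free sheaf. In particular its rank is positive and $c(E)>0$.

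In that case, let $E_j$ be the Harder-Narasimhan factors of $E$ for the usual slope. They have $c(E_j)>0$, and Bogomolov's inequality for semistable sheaves gives
$$
\ch_2^\beta(E)\;\leq\;\sum_j\frac{c(E_j)^2}{2\ch_0(E_j)}\;\leq\;\frac{d^2}2 .
$$
Hence $N_\alpha(E)<0$ for $\alpha>d$. So $\cL$ is stable at $(\alpha,\beta)$ for all $\alpha>d$.

\subsection{The wall}\label{rho}
Assume that $z>0$. Let $\rho$ be the infimum of the $\alpha_0>0$ such that $\cL$ is stable at $(\alpha,\beta)$ for all $\alpha>\alpha_0$. Macr\`{\i}'s inequality gives
\begin{equation}\label{mac}
\rho^2\;\geq\;\frac{6z}{d}\;=\;\frac{d^2}{4}-\frac{3q}{d}\;>\;0 .
\end{equation}
At $(\rho,\beta)$ the sheaf $\cL$ is semistable, by continuity, and it is not stable, by \ref{known}(b). In the sequel, stability refers to this point.

Choose a Jordan-H\"older filtration of $\cL$, with factors $G_1,\ldots,G_n$, where $n\geq2$ and $G_1\subset\cL$. Let $r_j$ be the rank of $G_j$, and let $R$ be the sum of the positive $r_j$. We have $r_1\geq1$ by section \ref{sub}. Since $\sum r_j=0$ and $\sum c(G_j)=d$, the inequality (\ref{bog}) implies that
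\begin{equation}\label{R}
2R\rho\;\leq\;d .
\end{equation}

\subsection{The two types of wall}\label{types}
We say that the wall has rank one if $r_1=1$ and $\Hom(G_1,\cL/G_1)=0$. Otherwise we say that it has higher rank.

For a wall of higher rank there is an exact sequence in $\Coh^\beta$
\begin{equation}\label{EF}
0\,\longrightarrow\,E\,\longrightarrow\,\cL\,\longrightarrow\,F\,\longrightarrow\,0
\end{equation}
of semistable objects of slope zero, in which $E$ has rank at least two and has at most two Jordan-H\"older factors. If $r_1\geq2$ we take $E=G_1$. If $r_1=1$, there is a non-zero map $G_1\to\cL/G_1$, which is injective by Proposition \ref{prop}(1). Its cokernel has rank $-2$ and $N=0$, hence it has $c>0$. So the saturation of the image is defined, and it is stable of rank one. We take for $E$ its preimage in $\cL$.

In the higher rank case we choose the Jordan-H\"older filtration to pass through $E$. Then $R\geq2$, and (\ref{R}) gives
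\begin{equation}\label{quarter}
\rho\;\leq\;d/4\qquad\mbox{for a wall of higher rank.}
\end{equation}

\section{Walls of rank one}\label{one}

\subsection{Outline}
In this section $z>0$ and the wall has rank one. We put $E:=G_1$ and $F:=\cL/E$, so that
$$
\Hom(E,F)=0,\qquad \Hom(E,E)=\CC,
$$
where the second equality follows from Proposition \ref{prop}(1). We show that $L$ differs from a multiple of $h$ by the difference of two rigid curves, and we bound their degrees by means of (\ref{mac}).

\subsection{The two curves}
The map $E\to\cL$ is non-zero, so the sheaf $\cH^0(F)$ in (\ref{four}) has support of dimension at most one. The sheaf $K:=\cH^{-1}(F)$ is torsion free of rank one. The quotient $K^{\vee\vee}/K$ has $c=0$, and it is a subobject of $K[1]$, hence of $F$, in $\Coh^\beta$. As $F$ is semistable, this quotient vanishes. Thus $K$ is a line bundle, say $K=\cO_{\PP^3}(k-d)$.

The sheaf $E$ is torsion free by section \ref{sub}, and $\ch_1(E)=k$. So $E=\cI_Z(k)$ for a subscheme $Z$ of dimension at most one. The inclusion $K\subset E\subset\cO_{\PP^3}(k)$ is given by a form of degree $d$. This form vanishes on $S$, which is the support of $E/K$. Therefore it is the equation of $S$, and
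$$
Z\subset S,\qquad E/K\,=\,\cI_{Z/S}(k)\,\subset\,L .
$$
Let $C_1$ be the divisorial part of $Z$ on $S$. Taking double duals on $S$, we get an inclusion $\cO_S(kh-C_1)\subset L$. Hence there is an effective divisor $C_2$ with
$$
L\,\cong\,\cO_S(kh+C_2-C_1).
$$

\subsection{The curves are rigid}
The map $E\to\cO_S(kh-C_1)$ is surjective outside a finite set. Composing it with multiplication by sections, we obtain inclusions
$$
H^0(\cO_S(C_2))\,\subset\,\Hom(E,\cL),\qquad H^0(\cO_S(C_1))\,\subset\,\Hom(E,\cO_S(kh)).
$$
The space $\Hom(E,\cL)$ is one dimensional, because $\Hom(E,F)=0$. For the other space we use the exact sequence
$$
\CC=\Hom(E,\cO_{\PP^3}(k))\,\longrightarrow\,\Hom(E,\cO_S(kh))\,\longrightarrow\,\Hom(E,K[1]).
$$
Its last term is zero, since $K[1]$ is a subobject of $F$. Thus $C_1$ and $C_2$ are rigid.

\subsection{The degrees}\label{deg}
Put
$$
e\,:=\,\deg C_1+\deg C_2,\qquad s\,:=\,\frac{\deg C_2-\deg C_1}{d}.
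$$
Then $t=k+s$, hence $c(E)=k-\beta=d/2-s$ and $c(F)=d/2+s$. The equation $N_\rho(\cI_Z(k))=0$ says that
$$
\rho^2\;=\;\Bigl(\frac d2-s\Bigr)^2-2\deg C_1\;=\;\frac{d^2}4-e+s^2 .
$$
Comparing with (\ref{mac}) we find
\begin{equation}\label{e}
e\;\leq\;\frac{3q}{d}+s^2 .
\end{equation}

We now subtract from $C_1$ and $C_2$ their largest common subdivisor. This preserves $C_2-C_1$, the number $s$, the rigidity of both divisors and the inequality (\ref{e}). So we may assume that they have no common component, and then $C_1\cdot C_2\geq0$.

\subsection{The codimension}\label{codone}
The germ $NL(L)$ contains the intersection of the germs $NL(\cO_S(C_1))$ and $NL(\cO_S(C_2))$. By (\ref{eqrigid}),
$$
\codim NL(L)\;\leq\;\tfrac12\bigl((d-4)e-C_1^2-C_2^2\bigr).
$$
Since $\lambda=C_2-C_1-sh$, we have $q=ds^2-(C_2-C_1)^2$, and thus
$$
-C_1^2-C_2^2\;=\;q-ds^2-2\,C_1\cdot C_2\;\leq\;q-ds^2 .
$$
Together with (\ref{e}) this gives
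$$
\codim NL(L)\;\leq\;\tfrac12\Bigl((d-4)\Bigl(\frac{3q}{d}+s^2\Bigr)+q-ds^2\Bigr)\;=\;\Bigl(2-\frac6d\Bigr)q-2s^2\;\leq\;2q .
$$

\subsection{Proof of Theorem \ref{curves}}
If $q<d^3/16$, then $z>0$, and (\ref{mac}) gives $\rho>d/4$. By (\ref{quarter}) the wall has rank one, so the curves $C_1,C_2$ exist. Applying (\ref{bog}) to $E$ and to $F$ we get $|s|\leq d/2-\rho<d/4$. Since also $|s|\leq e/d$, we have $s^2\leq e/4$. Now (\ref{e}) implies that $e\leq 4q/d$.
\qed

\section{Walls of higher rank}\label{high}

\subsection{Outline}
For a wall of higher rank we do not look for curves. We keep the objects $E$ and $F$ of (\ref{EF}) fixed and we vary the extension class. Nearby extensions are again line bundles on smooth surfaces, and we count how many surfaces are obtained in this way.

\subsection{Numerical consequences}\label{num}
In sections \ref{num} to \ref{count} we assume that $2q<p_g$ and that the wall has higher rank. The first assumption means that
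\begin{equation}\label{z}
4z\;=\;\frac{d^3}{6}-2q\;>\;d^2-\frac{11}{6}d+1 .
\end{equation}
In particular $z>0$, so the wall exists. From (\ref{mac}), (\ref{quarter}) and (\ref{z}) we get
$$
\frac{6d-11}{4}\;<\;\rho^2\;\leq\;\frac{d^2}{16}.
$$
Thus $(d-2)(d-22)>0$, so $d\geq23$ and $\rho>2$. Moreover, (\ref{R}) gives
$$
R^2\;\leq\;\frac{d^2}{4\rho^2}\;<\;\frac{d^2}{6d-11}\;<\;d .
$$

\subsection{Two spaces of morphisms}\label{homs}
As $E$ has at most two Jordan-H\"older factors, Proposition \ref{prop}(1) gives $\dim\Hom(E,E)\leq4$. We claim that
$$
\dim\Hom(\cL,F)\;\leq\;R^2\;<\;d .
$$

Suppose that there is a non-zero map $\cL\to G_j$, with kernel $K$ and image $I$ in $\Coh^\beta$. We have $N(K)\leq0$ and $N(I)\leq0$, and their sum is zero, so both vanish. Since $G_j$ is stable, $G_j/I$ has finite length. Hence $K$ has rank $-r_j$ and $0<c(K)<d$. By section \ref{sub} we get $r_j<0$.

There are at most $R$ factors of negative rank. For each of them, Proposition \ref{prop}(1) shows that $\dim\Hom(\cL,G_j)$ is at most the number of $i$ with $r_i=r_j$, which is again at most $R$. Summing over the factors of $F$ proves the claim.

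\subsection{Varying the extension}\label{vary}
Let $V:=\Ext^1(F,E)$, and let $v_0\in V$ be the class of (\ref{EF}). The universal extension is a perfect complex on $V\times\PP^3$, whose restriction over $v_0$ is the sheaf $\cL$. Locally on $\PP^3$, this sheaf is the cokernel of the $1\times1$ matrix given by an equation of $S$. So, near $\{v_0\}\times\PP^3$, the universal extension is locally the cokernel of a deformation of that matrix.

Hence, over a neighborhood $U$ of $v_0$, it is a line bundle on a flat family of surfaces of degree $d$. After shrinking $U$ these surfaces are smooth. We obtain a holomorphic map
$$
\phi:\;U\,\longrightarrow\,|\cO_{\PP^3}(d)|,\qquad \phi(v_0)=[S],
$$
which sends the germ of $U$ at $v_0$ into $NL(L)$.

The first order deformation of $\cL$ in the direction $v\in V$ is the image of $v$ under the composition
$$
\Ext^1(F,E)\,\longrightarrow\,\Ext^1(\cL,E)\,\longrightarrow\,\Ext^1(\cL,\cL).
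$$
If $v$ lies in the kernel of the differential of $\phi$ at $v_0$, this deformation is one of the line bundle $L$ on the fixed surface $S$. It is then trivial, as $H^1(\cO_S)=0$. The kernel of the first arrow is a quotient of $\Hom(E,E)$, and the kernel of the second one is a quotient of $\Hom(\cL,F)$. So, by section \ref{homs}, the differential has rank at least $\dim V-4-d$. Restricting $\phi$ to a submanifold on which it is an immersion, we find that
\begin{equation}\label{dimV}
\dim NL(L)\;\geq\;\dim V-4-d .
\end{equation}

\subsection{The dimension count}\label{count}
Let $r\geq2$ be the rank of $E$, and put $a:=c(E)$, $b:=c(F)$, so $a+b=d$. Since $\rho>2$, parts (2) and (3) of Proposition \ref{prop} give
$$
\dim V\;\geq\;r\Bigl(z+\frac{d\rho^2}{2}\Bigr)+2(ab+r^2\rho^2)+\frac{11}{6}rd+r^2 .
$$
By (\ref{mac}) we have $z+d\rho^2/2\geq4z$. By (\ref{bog}) both $a$ and $b$ exceed $4$, and one of them is at least $d/2$, so $ab>2d$. Hence
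$$
\dim V\;>\;8z+4d+\frac{11}{3}d .
$$
We write $8z=4z+4z$, and we use the equality in (\ref{z}) for one summand and the inequality for the other:
$$
\dim V\;>\;\frac{d^3}{6}-2q+d^2+\frac{11}{6}d+1+4d\;=\;\binom{d+3}{3}-2q+4d .
$$
Now (\ref{dimV}) shows that $\codim NL(L)<2q$.

\subsection{Proof of Theorem \ref{main}}
By Remark \ref{red} we must show that $\codim NL(L)\leq2q$. If $2q\geq p_g$, this follows from section \ref{defnl}. If $2q<p_g$, then $z>0$ by (\ref{z}), and the wall of section \ref{rho} exists. If it has rank one we apply section \ref{codone}, and otherwise we apply section \ref{count}.
\qed

\section{Examples}\label{examples}

\subsection{Determinantal surfaces}\label{det}
The determinant of a general $d\times d$ matrix of linear forms on $\PP^3$ defines a smooth surface $S$, and the cokernel of the matrix is a line bundle $L$ on $S$ (\cite{Be}):
$$
0\,\longrightarrow\,\cO_{\PP^3}(-1)^{d}\,\longrightarrow\,\cO_{\PP^3}^{\,d}\,\longrightarrow\,\cL\,\longrightarrow\,0 .
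$$
Thus $\ch^{-1/2}(\cL)=(0,d,0,d/24)$. Comparing with section \ref{chern}, we get
$$
t\,=\,\frac{d-1}{2},\qquad q(L)\,=\,\frac{d^3-d}{12}.
$$
For odd $d$ the primitive class $\lambda$ is therefore integral.

It is known that $NL(L)$ has codimension $p_g$, and we recall why. A line bundle has a resolution of this shape if and only if all the cohomology groups of $L(-h)$ and of $L(-2h)$ vanish (\cite{ES}, \S2), and this is an open condition. Hence all surfaces in $NL(L)$ are determinantal. The group $GL(d)\times GL(d)$ acts on the space of matrices, which has dimension $4d^2$, and the stabilizer of a general matrix is $Aut(\cL)=\CC^*$. So the determinantal surfaces depend on at most $2d^2+1$ parameters, and
$$
\codim NL(L)\;\geq\;\binom{d+3}{3}-1-(2d^2+1)\;=\;p_g .
$$
It follows that
$$
\frac{\codim NL(L)}{q(L)}\;=\;2\,\frac{(d-2)(d-3)}{d(d+1)} ,
$$
which tends to $2$. The constant in Theorem \ref{main} is thus optimal, even among line bundles with $L\cdot h=0$.

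\subsection{Corollary}\label{gen}
Let $q_d$ be the smallest value of $q(L)$ among the line bundles on smooth surfaces of degree $d$ for which $NL(L)$ has a branch of codimension $p_g$. Then
$$
\frac{(d-1)(d-2)(d-3)}{12}\;\leq\;q_d\;\leq\;\frac{(d-1)\,d\,(d+1)}{12}.
$$

\ts The lower bound is $p_g/2$, so it follows from Theorem \ref{main}. The upper bound is the value found in section \ref{det}.
\qed

\subsection{Remark: other surfaces}
Theorem \ref{main} is not a formal property of variations of Hodge structure of weight two. Let $C$ be a non-hyperelliptic curve of genus $g$, with an involution $\sigma$ whose quotient is an elliptic curve. On $C\times C$, let $\lambda$ be the component in $H^1(C)\otimes H^1(C)$ of the sum of the diagonal and the graph of $\sigma$. It corresponds to the endomorphism $1+\sigma^*$ of $H^1(C)$. The invariant part of $H^1(C)$ has dimension two, so $\lambda^2=-8$.

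On a deformation of the form $C'\times C'$, the class $\lambda$ remains a Hodge class only if $\sigma^*$ does. By infinitesimal Torelli for $C$, the tangent space of this locus is $H^1(C,T_C)^\sigma$, which has dimension $2g-2$. So the locus has codimension at least $g-1$ among the deformations $C'\times C'$, and hence also among all deformations of $C\times C$. The codimension is unbounded, although $\lambda^2$ is constant.

\section{Morphisms and extensions}\label{ext}

\subsection{}
This section contains the facts on objects of slope zero which were used above. They depend on section \ref{tilt} only. The first is a form of Schur's lemma, which needs some care because tilt stability ignores sheaves of finite length. The second is the usual argument with Serre duality and two intersecting walls. The third is Riemann-Roch.

\subsection{Proposition}\label{prop}Let $A$ and $B$ be semistable at $(\rho,\beta)$, of tilt slope zero.
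\begin{enumerate}
\item If $A$ is stable, then every non-zero map $A\to B$ is injective in $\Coh^\beta$. If both are stable, then $\dim\Hom(A,B)\leq1$, and equality implies that $A$ and $B$ have the same rank.
\item If $\rho>2$, then $\dim\Ext^1(A,B)\geq-\chi(A,B)$.
\item Suppose that $B$ has rank $r$ and $A$ has rank $-r$. Put $a:=c(B)$, $b:=c(A)$, $d:=a+b$ and $z:=\ch^\beta_3(A)+\ch^\beta_3(B)$. Then
$$
-\chi(A,B)\;=\;r\Bigl(z+\frac{d\rho^2}{2}\Bigr)+2(ab+r^2\rho^2)+\frac{11}{6}rd+r^2 .
$$
\end{enumerate}

\ts
\begin{enumerate}
\item
Let $K$ and $I\neq0$ be the kernel and the image of a map $A\to B$. Then $c(I)>0$ and $N(I)\leq0$. If $A$ is stable and $K\neq0$, then $0<c(K)<c(A)$, so $N(K)<0$. This contradicts $N(A)=0$, hence the map is injective. If $B$ is stable too, then $N(I)=0$ forces $c(I)=c(B)$. The cokernel then has finite length, and the ranks agree.

Suppose that both objects are stable and that $f,g\in\Hom(A,B)$ are linearly independent. Each non-zero combination of $f$ and $g$ is an isomorphism outside a finite subset of $\PP^3$. The pencil of these maps defines a morphism of complexes on $\PP^3\times\PP^1$. The support of its cone is finite over $\PP^1$, so it has dimension at most one. A general line $\ell\subset\PP^3$ misses the image of this support.

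Thus all non-zero combinations of $f$ and $g$ induce isomorphisms between the derived restrictions $A|_\ell$ and $B|_\ell$. These restrictions are non-zero, as $c(A)>0$. The algebra $End(A|_\ell)$ is finite dimensional over $\CC$, so $f^{-1}g-\mu$ is not invertible in it for some $\mu\in\CC$. Then $g-\mu f$ is not an isomorphism on $\ell$, a contradiction.

\item
Put $\alpha':=\sqrt{\rho^2-4}$, and apply \ref{known}(c) to the Jordan-H\"older factors of $A$ and $B$. At $(\alpha',\beta-2)$ the factors of $B$ are stable of slope $2$. At $(\alpha',\beta+2)$ the factors of $A$ are stable of slope $-2$. Hence the factors of $A\otimes\cO_{\PP^3}(-4)$ are stable of slope $-2$ at $(\alpha',\beta-2)$.

Both $B$ and $A(-4)$ thus lie in $\Coh^{\beta-2}$, and a comparison of slopes shows that there is no non-zero map from the first to the second. By Serre duality,
$$
\Ext^i(A,B)\;\cong\;\Ext^{3-i}(B,A(-4))^*\;=\;0\qquad(i\geq3).
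$$
The groups with $i<0$ vanish because $A,B\in\Coh^\beta$. So $\Ext^1(A,B)$ is the only group which contributes to $\chi(A,B)$ with a negative sign.

\item
We have
$$
\ch^\beta(B)=\Bigl(r,\;a,\;\frac{r\rho^2}{2},\;\ch_3^\beta(B)\Bigr),\qquad
\ch^\beta(A)^\vee=-\Bigl(r,\;b,\;\frac{r\rho^2}{2},\;\ch_3^\beta(A)\Bigr),
$$
where $\vee$ changes the signs of the components of odd degree. The twists by $\beta$ cancel in the product, so
$$
-\ch(A)^\vee\ch(B)\;=\;\Bigl(r^2,\;\;rd,\;\;ab+r^2\rho^2,\;\;rz+\frac{rd\rho^2}{2}\Bigr).
$$
The Todd class of $\PP^3$ is $(1,2,11/6,1)$, and the formula follows from Hirzebruch-Riemann-Roch.
\end{enumerate}
\qed

\end{document}
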